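# Optimal and efficient bandwidth selection in nonparametric trend estimation under stationary errors of unknown dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of the bandwidth of a kernel trend estimator when the errors are stationary and their dependence is unknown. The memory may be short, long or negative. We first construct a Mallows-type criterion whose minimizer has asymptotically the same average squared error as the best bandwidth. The trend need not be smooth or continuous, and the criterion uses no information on the errors. For three times differentiable trends, we construct a second selector and find the limit law of its gap to the minimizer of the average squared error. This requires only a finite variance and an invariance principle with an ergodic limit. For Gaussian errors we prove that no selector has a smaller gap, even one that knows the covariance. For martingale difference errors the limiting variance is strictly smaller than the known variance for the Mallows and generalized cross validation criteria. We apply the results to ARCH, mixing, fractional and subordinated Gaussian processes.

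## 1 Introduction

The accuracy of a kernel estimator of a trend depends mainly on its bandwidth. The natural benchmark is the unobservable bandwidth $\hat h_n$ that minimizes the average squared error for the sample at hand. For independent errors, three results describe how well it can be imitated. Mallows' criterion and generalized cross validation (GCV) are asymptotically optimal without smoothness assumptions on the trend (Li, 1987). For smooth trends, their gap to $\hat h_n$ is asymptotically normal at the rate $n^{-3/10}$ (Härdle, Hall and Marron, 1988). There is a smallest possible variance for this gap, and it can be attained (Hall and Johnstone, 1992).

Benhenni, Girard and Louhichi (2022) extended asymptotic optimality and asymptotic normality to martingale difference errors. They assume a $C^2$ trend and more than sixteen moments, and they search among bandwidths of order $n^{-1/5}$. They present this case as a step toward general stationary errors, which are the subject of the present paper.

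The general case is different because martingale differences are uncorrelated. Under correlation the usual criteria fail (Altman, 1990; Chu and Marron, 1991; Hart, 1991), and under long memory even the order of the best bandwidth is unknown. Opsomer, Wang and Yang (2001) review the problem. The closest results are those of Hall, Lahiri and Polzehl (1995). They prove first-order optimality of the block bootstrap and of leave-$k$-out cross validation for smooth trends, under short and long memory, provided the block length or $k$ is suitably chosen. Plug-in rules for smooth trends estimate a model for the long memory (Ray and Tsay, 1997; Beran and Feng, 2002). Kernels that vanish at or near the origin remove correlation that is concentrated inside the smoothing window (De Brabanter et al., 2011; Liu and Kong, 2025). For general trends and Gaussian errors, Caron, Dedecker and Michel (2021) and Caron Parte, Dedecker and Michel (2026) prove oracle inequalities for projection estimators. Their leading constant exceeds one and their penalties depend on the covariance; the data-driven calibration is studied by simulation.

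We prove counterparts of all three classical results when the dependence is unknown.

- Theorem 3.1 gives asymptotic optimality, with constant one, for trends of finite $\gamma$-variation. This includes jumps and Hölder functions of any exponent. The benchmark is the best bandwidth in $[1/n,1/\log n]$.
- Theorem 3.2 gives, for smooth trends, the limit law of the gap to $\hat h_n$ for every Hurst index in $(0,1)$. No mixing condition and no moment beyond the second is needed.
- Theorem 3.3 shows that this law cannot be improved when the errors are Gaussian.

Both selectors build on known ideas. The first reads its penalty from undersmoothed fits, as in the slope heuristics of Birgé and Massart (2007), and compares energies across scales, as in Abry and Veitch (1998). The second minimizes the distance to a higher-order pilot estimator, as in the double kernel method of Devroye (1989). The proofs need no central limit theorem for quadratic forms. We express every quadratic form through the empirical variogram of the partial sums of the errors. The square root of this variogram is subadditive in the lag, and this gives uniformity in the bandwidth under two moments.

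Section 2 defines the model and the selectors. Section 3 states the results, with applications in Subsection 3.1. Section 4 contains the proofs.

## 2 Model and notations

We observe
$$Y_i=r(x_i)+\epsilon_i,\qquad x_i=i/n,\quad i=1,\dots,n,$$
where $(\epsilon_i)_{i\in\mathbb Z}$ is strictly stationary and centered, with finite variance. Put $S_0=0$, $S_k=\epsilon_1+\dots+\epsilon_k$ and, for real $m\ge0$, $\sigma^2(m)=\mathbb E S_{\lceil m\rceil}^2$. For $m>0$ let $v(m)=\sigma^2(m)/m^2$. The empirical variogram and its square root are
$$\Gamma_n(k)=\frac1n\sum_{i=0}^{n-k}(S_{i+k}-S_i)^2,\qquad N(k)=\Gamma_n(k)^{1/2}.$$
By Minkowski's inequality,
$$N(k+l)\le N(k)+N(l).\tag{2.1}$$

The kernel $K$ is an even probability density supported in $[-1,1]$, with $K(0)>0$. It is $C^1$ on $\mathbb R$ and $C^3$ on $[-1,1]$; the biweight kernel is an example. Write $\mu=\int t^2K(t)dt$. The estimator is
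$$\hat r_h=w^{nh}*Y,\qquad w^m_j=\frac{K(j/m)}{\sum_lK(l/m)},\qquad (a*f)_i=\sum_ja_jf_{i-j}.$$
Away from the boundary this is the Priestley–Chao estimator with normalized weights. There it coincides with the Nadaraya–Watson and local linear estimators.

Boundary effects are removed by a weight $u=p^4$. Here $p\ge0$ is $C^\infty$ on $\mathbb R$, and $I=\{p>0\}$ is an interval with closure in $(0,1)$. We identify functions with their values at the $x_i$, and set $\langle f,g\rangle=n^{-1}\sum_if_ig_i$ and $\langle f,g\rangle_u=\langle uf,g\rangle$. The associated norms are $\|\cdot\|$ and $\|\cdot\|_u$. Define
$$T_n(h)=\|\hat r_h-r\|_u^2,\qquad \hat h_n\in\operatorname*{argmin}_{h\in\mathcal H_n}T_n(h),\qquad \mathcal H_n=[1/n,1/\log n].$$
All results hold for any measurable choice of the minimizers.

For $0<H<1$ and compactly supported functions $\psi,\chi$ of bounded variation, let
$$Q_H(\psi,\chi)=-\frac12\iint|s-t|^{2H}d\psi(s)\,d\chi(t).$$
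This is the covariance of the integrals of $\psi$ and $\chi$ against fractional Brownian motion. In particular $Q_H(\psi,\psi)>0$ unless $\psi=0$ almost everywhere. With $\bar K(t)=K(t)-\frac12K(t/2)$, put
$$\Pi_H=\int_0^1t^{2H}K''(t)dt,\qquad \kappa(H)=\frac{\Pi_H}{Q_H(\bar K,\bar K)}.$$
Both selectors use the statistic
$$E_n(h)=\|\hat r_h-\hat r_{2h}\|_u^2.$$

**The first selector.** Let $h_0=(\log n)/n$ and $\rho=\log\log n$, and put
$$\hat\theta=\frac{E_n(\rho h_0)}{E_n(h_0)},\qquad \hat H=1+\frac{\log\hat\theta}{2\log\rho}.$$
Let $\hat h_S$ minimize, over $[\rho h_0,1/\log n]$, the criterion
$$\mathrm{CS}(h)=\|Y-\hat r_h\|_u^2+2\kappa(\hat H)\,\hat\theta\,E_n(h/\rho).$$
The penalty measures the noise at the finer scale $h/\rho$. The factor $\hat\theta$ carries this measurement back to the scale $h$, and it also damps the contribution of the trend.

**The second selector.** Let $\bar h$ be the largest $h\in\{2^{-j}/\log n:j\ge0\}$ such that $E_n(h/2)\ge E_n(h)$. Let $\tilde r$ be the local quadratic estimator with bandwidth $\bar h^{3/4}$, based on an even $C^\infty$ density $K_0$ supported in $[-1,1]$. That is, with $M=n\bar h^{3/4}$,
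$$\tilde r=\pi*Y,\qquad \pi_j=M^{-1}\big(\lambda_0+\lambda_2(j/M)^2\big)K_0(j/M),$$
where $\lambda_0,\lambda_2$ are determined by $\sum\pi_j=1$ and $\sum j^2\pi_j=0$. Define
$$\hat h_P\in\operatorname*{argmin}_{h\in\mathcal H_n}\|\hat r_h-\tilde r\|_u^2.$$

If a selector is undefined, for instance because $\hat H\notin(0,1)$, we set it equal to $1/\log n$. Under the conditions below this has probability tending to zero.

## 3 Main results and applications

We use three conditions on the errors.

**Condition (V).** $\sigma^2(m)=m^{2H}\ell(m)$, where $0<H<1$ and $\ell$ is slowly varying.

**Condition (U).** As $m\to\infty$, $\ell(\lambda m)/\ell(m)\to1$ uniformly in $1\le\lambda\le\log m$. Moreover, for every sequence $D_n\to\infty$,
$$\max_{D_n\le k\le n/D_n}\big|\Gamma_n(k)/\sigma^2(k)-1\big|\to0\quad\text{in probability}.$$

**Condition (I).** The finite-dimensional laws of $(S_{\lfloor nt\rfloor}/\sigma(n))_{t\ge0}$ converge to those of a process $Z$ such that $\mathbb EZ(1)^2=1$ and $(Z(j+1)-Z(j))_{j\ge0}$ is ergodic.

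The requirement on $\ell$ in (U) holds, for example, if $\ell(m)\sim c(\log m)^\beta$. We write $\alpha=2-2H\in(0,2)$, so that $v(m)=m^{-\alpha}\ell(m)$. Under (V), Potter's bound (Bingham, Goldie and Teugels, 1987, Section 1.5) gives, for every $\eta>0$,
$$\ell(k)/\ell(m)\le C_\eta\max(k/m,m/k)^\eta,\qquad k,m\ge1.\tag{3.1}$$

Recall that $r$ has finite $\gamma$-variation if $\sum_j|r(t_{j+1})-r(t_j)|^\gamma$ is bounded over all partitions of $[0,1]$. Our first result is asymptotic optimality.

**Theorem 3.1.** *Assume (V) and (U). Let $r$ have finite $\gamma$-variation for some $\gamma<\infty$, and suppose that $r$ is not almost everywhere affine on $I$. Then*
$$\frac{T_n(\hat h_S)}{\min_{h\in\mathcal H_n}T_n(h)}\longrightarrow1\quad\text{in probability}.$$

The best bandwidth may here have any polynomial order, or no definite order at all. The selector knows neither $H$, $\ell$ nor $\gamma$.

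Our second result concerns smooth trends. For $r\in C^3[0,1]$, put
$$A=\mu^2\int u\,r''^2,\qquad B=Q_H(K,K)\int u,\qquad s_n=\frac{\sigma(n)}n.$$
If $A>0$, let $h_n$ be a sequence such that $Ah_n^4\sim\alpha Bv(nh_n)$, and let
$$c_n=\frac{\mu\,s_n}{(3-H)A\,h_n}.$$
By (V), such a sequence exists, and
$$h_n=n^{-\alpha/(4+\alpha)+o(1)},\qquad s_n=h_n^{2+\alpha/2+o(1)}.\tag{3.2}$$

**Theorem 3.2.** *Assume (V) and (I), and let $r\in C^3[0,1]$ with $A>0$. Suppose that the trend is $r$, or more generally $r_n$ with $r_n\to r$ in $C^3[0,1]$. Then $\hat h_n/h_n$, $\hat h_P/h_n$ and $T_n(\hat h_P)/T_n(\hat h_n)$ tend to $1$ in probability, and*
$$\frac{\hat h_P-\hat h_n}{c_n}=\frac{\langle ur'',\epsilon\rangle}{s_n}+o_P(1)\ \Longrightarrow\ W:=-\int_0^1(ur'')'(t)Z(t)\,dt.\tag{3.3}$$
*Moreover,*
$$\frac{T_n(\hat h_P)-T_n(\hat h_n)}{s_n^2}\ \Longrightarrow\ \frac{W^2}{(3-H)\int u\,r''^2}.\tag{3.4}$$

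The variable $W$ is the stochastic integral $\int ur''\,dZ$, and it need not be Gaussian. The relative error of $\hat h_P$ has order $n^{-\alpha^2/(8+2\alpha)+o(1)}$.

*Remark 3.1.* Suppose that $\sigma^2(k)\sim\tau^2k$ and that $Z$ is Brownian motion. Then $n^{3/10}(\hat h_P-\hat h_n)$ is asymptotically centered normal, with variance
$$\frac{4\tau^{6/5}}{25A^{8/5}B^{2/5}}\,\mu^2\int u^2r''^2.$$
For martingale differences, Theorem 3.1 of Benhenni, Girard and Louhichi (2022) gives the variance for the Mallows and GCV criteria as a sum of two positive terms. The display above is the first of them. For the biweight kernel, and $u$ close to an indicator, it is about one third of their sum. We assume one more derivative of $r$ than they do, so that the pilot converges faster than $\hat r_h$.

Our third result is a lower bound. We write $\mathbb P_f$ for the law of the data when the trend is $f$. Under $\mathbb P_f$, the benchmark $\hat h_n$ is computed with $f$.

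**Theorem 3.3.** *Let the errors be Gaussian and satisfy (V), and let $r\in C^3[0,1]$ with $A>0$. Let $\check h$ be any sequence of selectors, which may depend on $r$ and on the law of the errors. Then, for every $x>0$,*
$$\lim_{D\to\infty}\liminf_{n\to\infty}\ \sup_{\|f-r\|_{C^3}\le Ds_n}\mathbb P_f\big(|\check h-\hat h_n|>xc_n\big)\ \ge\ \mathbb P(|W|>x).$$
*Equality holds for $\check h=\hat h_P$.*

Thus ignorance of the covariance costs nothing, even at second order. All three theorems are asymptotic, and we make no claim about moderate sample sizes.

### 3.1 Application to ARCH, mixing and long memory processes

Conditions (V) and (I) are the conclusions of classical limit theorems.

- They hold whenever $\sigma^2(k)/k$ has a positive limit and $S_{\lfloor nt\rfloor}/\sigma(n)$ converges to Brownian motion. This includes all nonzero ergodic martingale differences with finite variance (Billingsley, 1968, Theorem 23.1).
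- Condition (V) implies (I), with $Z$ a fractional Brownian motion, for Gaussian sequences. The same is true for linear processes with i.i.d. innovations of finite variance (Davydov, 1970; Giraitis, Koul and Surgailis, 2012, Chapter 4).
- They hold for centered square integrable functions of Hermite rank $q$ of a Gaussian sequence with correlations $\sim ck^{-d}$, $0<qd<1$. Then $Z$ is a Hermite process (Dobrushin and Major, 1979; Taqqu, 1979).

The next proposition deals with Condition (U).

**Proposition 3.1.** *Conditions (V) and (U) hold in each of the following cases.*

1. *The errors are nonzero ergodic martingale differences, and $\mathbb E|\epsilon_1|^{2+\delta}<\infty$ for some $\delta>0$.*
2. *The errors are strongly mixing with coefficients $O(j^{-c})$ for some $c>0$, $\sigma^2(k)/k$ has a positive limit, and $\mathbb E|S_k|^{2+\delta}=O(k^{1+\delta/2})$ for some $\delta>0$.*
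3. *The errors form a linear process with i.i.d. innovations having a finite fourth moment. Their spectral density $f$ is bounded outside every neighborhood of $0$, and $f(\lambda)\sim c|\lambda|^{1-2H}$ at $0$, with $c>0$ and $0<H<1$.*

Hence Theorems 3.1 and 3.2 both apply to FARIMA processes as in case 3, and to fractional Gaussian noise. They also apply to the Gaussian-innovation ARCH(1) process for every coefficient in $[0,1)$, since it then has a moment of order greater than two.

**Proof of Proposition 3.1.** In each case $\ell$ has a positive limit. We first show that it suffices to find $\nu>0$ and variables $\xi_n\to1$ in probability such that
$$\mathbb E\big|\Gamma_n(k)/\sigma^2(k)-\xi_n\big|\le C(k/n)^\nu,\qquad1\le k\le n.\tag{3.5}$$
Fix $\theta>1$. A union bound gives $\Gamma_n(k)/\sigma^2(k)\to1$ uniformly over the grid points $k=\lceil\theta^j\rceil\le2\theta n/D_n$. Take $\theta=2$, expand $k$ in base two, and use (2.1) and (3.1). With probability tending to one, this gives $N(k)\le C\sigma(k)$ for all $k\le n/D_n$. Now take $\theta$ close to $1$, and let $k'\le k\le k''$ be the grid points adjacent to $k\ge D_n$. By (2.1),
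$$N(k'')-N(k''-k)\le N(k)\le N(k')+N(k-k').$$
Both $N(k''-k)$ and $N(k-k')$ are at most $C(\theta-1)^{H/2}\sigma(k)$. Letting $\theta\downarrow1$ proves (U).

*Case 1.* Take $\xi_n=\sum_{j\le n}\epsilon_j^2/(n\sigma^2(1))$ and $q=\min(2,1+\delta/2)$. The variables $(S_{i+k}-S_i)^2-\sum_{j=i+1}^{i+k}\epsilon_j^2$ have $L^q$ norm $O(k)$, by Burkholder's inequality. They are martingale differences along each residue class of $i$ modulo $k$. By the von Bahr–Esseen inequality, their sum over $i$, divided by $nk$, has $L^q$ norm $O((k/n)^{1-1/q})$. The squares $\epsilon_j^2$ contribute $\xi_n$, up to an $L^1$ error $O(k/n)$. This proves (3.5).

*Case 2.* We may assume $c<1$. Truncate $(S_{i+k}-S_i)^2/\sigma^2(k)$ at level $t$. The $L^1$ error is $O(t^{-\delta/2})$. By the covariance inequality for bounded variables, the average of the truncated variables has standard deviation $O(t(k/n)^{c/2})$. The choice $t=(k/n)^{-c/4}$ gives (3.5) with $\xi_n=1$.

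*Case 3.* Let $\Sigma$ be the covariance matrix of $(S_{i+k}-S_i)_{0\le i\le n-k}$. The variance formula for quadratic forms in independent variables gives $\operatorname{Var}\Gamma_n(k)\le Cn^{-2}\operatorname{tr}\Sigma^2$. The spectral density of this sequence is at most $Ck^{1+2H}F(k\lambda)$, where $F(t)=|t|^{1-2H}\min(1,t^{-2})$ belongs to $L^q$ for some $q>1$. By Hölder's inequality, the largest eigenvalue of $\Sigma$ is at most $Cn^{1/q}k^{1+2H-1/q}$. Since $\operatorname{tr}\Sigma\le Cnk^{2H}$, we obtain $\operatorname{Var}\Gamma_n(k)\le Ck^{4H}(k/n)^{1-1/q}$. This gives (3.5) with $\xi_n=1$. ∎

## 4 Proofs

Condition (V) is assumed throughout, and $n$ is large. We write $m=nh$. The letter $J$ denotes an arbitrary compact subinterval of $(0,1)$, and $\|f\|_J=\|f\mathbf 1_J\|$. Put $\nabla f_i=f_i-f_{i-1}$ and $N^*(m)=\max_{k\le m}N(k)$. A filter is a finitely supported sequence $a$, and $\|a\|_1=\sum|a_j|$.

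We use three consequences of summation by parts. First, if $a$ is supported in $[-m,m]$ with $m=o(n)$, then
$$(a*\epsilon)_i=\sum_j\nabla a_j\,(S_{i-j}-S_i),\qquad\|a*\epsilon\|_J\le\|\nabla a\|_1N^*(m+1).\tag{4.1}$$
Second, if $f$ is supported in $J$, then
$$|\langle f,\epsilon\rangle|\le\|\nabla f\|_\infty\frac1n\sum_{k\le n}|S_k|=n\|\nabla f\|_\infty\,O_P(s_n).\tag{4.2}$$
Third,
$$\sum_{i=l+1}^{l+k}f_i\epsilon_i=f_l(S_{l+k}-S_l)+\sum_{j=0}^{k-1}\nabla f_{l+j+1}(S_{l+k}-S_{l+j}).\tag{4.3}$$
Summing (4.3) over $l$ gives, for $f$ supported in $J$ and $k=o(n)$,
$$|\langle f,\epsilon\rangle|\le N^*(k)\big(\|f\|/k+\|\nabla f\|\big).\tag{4.4}$$
These inequalities hold pathwise, so $a$, $f$ and $k$ may be random.

### 4.1 Main lemmas

**Lemma 4.1.** *Let $1\le m_n\le n$ be deterministic, $0<\eta<H$ and $\omega(t)=\max(t^{H-\eta},t^{H+\eta})$. Then*
$$\max_{1\le k\le n}\frac{N(k)}{\sigma(m_n)\,\omega(k/m_n)}=O_P(1).$$

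Call $\phi$ a *weight* if it is continuous and nonnegative, with compact support in $(0,1)$. Put $\Gamma_n^\phi(k)=n^{-1}\sum_i\phi(x_i)(S_{i+k}-S_i)^2$. Let $\mathcal M_n$ be deterministic sets with $\inf\mathcal M_n\to\infty$ and $\sup\mathcal M_n=o(n)$. We call them *admissible* if, for every weight $\phi$ and every $D>0$, uniformly in $m\in\mathcal M_n$ and $0\le k\le Dm$,
$$N(k)=O_P(\sigma(m)),\qquad\Gamma_n^\phi(k)=\sigma^2(m)\Big((k/m)^{2H}\int\phi+o_P(1)\Big).\tag{4.5}$$

**Lemma 4.2.** *Under (I), the sets $[m_n/D,Dm_n]$ are admissible whenever $D\ge1$, $m_n\to\infty$ and $m_n=o(n)$. Under (U), the sets $[\log n,n/\log n]$ are admissible.*

We say that filters $a^m$ have *shape* $\psi$ if they are supported in $[-Cm,Cm]$, $m\|\nabla a^m\|_1\le C$, and the measures $m\sum_j\nabla a^m_j\,\delta_{j/m}$ converge weakly to $d\psi$ as $m\to\infty$. Let a dot denote $m\,\partial/\partial m$. Then $w^m$, $\dot w^m$, $\ddot w^m$ and $w^m-w^{2m}$ have the respective shapes
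$$K,\qquad K_1=-(tK)',\qquad K_2=-(tK_1)',\qquad\bar K.$$
Indeed, these functions have bounded variation. The normalizing sum $m^{-1}\sum_lK(l/m)$ tends to $1$, and its two dotted derivatives tend to $\int K_1=\int K_2=0$. The filter $\dot w^m$ is locally Lipschitz in $m$, and $\ddot w^m$ is taken at noninteger $m$.

**Lemma 4.3.** *Let $\mathcal M_n$ be admissible, let $\phi$ be a weight, and let $a^m,\tilde a^m$ have shapes $\psi,\chi$. Uniformly in $m\in\mathcal M_n$,*
$$\langle a^m*\epsilon,\tilde a^m*\epsilon\rangle_\phi=v(m)\Big(Q_H(\psi,\chi)\int\phi+o_P(1)\Big),\tag{4.6}$$
$$\langle\epsilon,w^m*\epsilon\rangle_u=v(m)\Big(\Pi_H\int u+o_P(1)\Big).\tag{4.7}$$
*Let $m_n\in\mathcal M_n$ be deterministic. There is $c>0$ such that, for every $\delta_n\to0$, with probability tending to one,*
$$\inf_{m\le\delta_nm_n}\|w^m*\epsilon\|_u^2\ge c\,v(m_n).\tag{4.8}$$
*Finally, for deterministic sequences $f_n$ supported in $J$,*
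$$\mathbb E\langle w^{m_n}*\epsilon,f_n\rangle^2=o\big(v(m_n)\|f_n\|^2\big).\tag{4.9}$$

The last lemma replaces the Taylor expansion of the bias when the trend is rough. Extend $r$ by zero outside $[0,1]$, and put $\beta_m=w^m*r-r$ and $b(m)=\|\beta_m\|_u^2$.

**Lemma 4.4.** *Let $r$ be as in Theorem 3.1, with $\gamma\ge2$ without loss of generality. There are positive constants $m_0,c,C$ such that, for $m_0\le m\le n/\log n$,*
$$c\,h^4\le b(m)\le Ch^{2/\gamma},\tag{4.10}$$
*and, for every even filter $a$ with zero sum and support in $[-2m,2m]$,*
$$\|a*r\|_u\le C\|a\|_1\,b(m)^{1/2}.\tag{4.11}$$
*In particular, $b(m')\le Cb(m)$ for all $m'\le2m$.*

#### 4.1.1 Proof of Lemma 4.1

We have $\mathbb EN(k)\le\sigma(k)$. By (3.1), the variable
$$\Lambda_n=\sum_{2^j\le n}\frac{N(2^j)}{\sigma(m_n)\omega(2^j/m_n)}$$
has expectation at most $C\sum_j\min(2^j/m_n,m_n/2^j)^{\eta/2}$, which is bounded. By (2.1) and the binary expansion of $k$,
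$$N(k)\le\Lambda_n\sigma(m_n)\sum_{2^j\le k}\omega(2^j/m_n)\le C\Lambda_n\sigma(m_n)\omega(k/m_n).\qquad∎$$

#### 4.1.2 Proof of Lemma 4.2

Assume (I). Let $k=k_n\to\infty$ with $k=o(n)$, and put $X_i=(S_{i+k}-S_i)^2/\sigma^2(k)$. For a fixed integer $L$, the average $\bar X_i=L^{-1}\sum_{j<L}X_{i+jk}$ converges in law to
$$V_L=L^{-1}\sum_{j<L}(Z(j+1)-Z(j))^2.$$
These variables are nonnegative with mean one, so the convergence is uniformly integrable. Hence $\mathbb E|\bar X_i-1|\to\mathbb E|V_L-1|$. Since $\phi$ is uniformly continuous, replacing $X_i$ by $\bar X_i$ changes $n^{-1}\sum\phi(x_i)X_i$ by $o(1)$ in $L^1$. Therefore
$$\limsup_n\mathbb E\Big|\Gamma_n^\phi(k)/\sigma^2(k)-\int\phi\Big|\le\|\phi\|_\infty\mathbb E|V_L-1|.$$
The right side tends to zero as $L\to\infty$, by the ergodic theorem.

This gives (4.5) for $m=m_n$ and $k=\lfloor tm_n\rfloor$, for each fixed $t$. Also,
$$|\Gamma_n^\phi(k)^{1/2}-\Gamma_n^\phi(k')^{1/2}|\le\|\phi\|_\infty^{1/2}N(|k-k'|).$$
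So Lemma 4.1 provides both the first part of (4.5) and equicontinuity in $t$. Finally, $\sigma(tm_n)/\sigma(m_n)\to t^H$ uniformly on $[1/D,D]$. This proves the first assertion.

Assume (U), and let $D_n=\sqrt{\log n}$. By stationarity, (U) applies to the subsample with $x_i$ in any fixed interval. The sum of $(S_{i+k}-S_i)^2$ over $x_i\in[y,z]$ lies between the unnormalized variograms of the subsamples for $[y,z]$ and $[y,z+\eta]$. Let $\eta\to0$ and approximate $\phi$ by step functions. We obtain $\Gamma_n^\phi(k)/\sigma^2(k)\to\int\phi$ uniformly in $D_n\le k\le n/D_n$. By (V), $\sigma^2(k)/\sigma^2(m)-(k/m)^{2H}\to0$ uniformly in $k\le Dm$. This proves (4.5) for $k\ge D_n$. For smaller $k$, Lemma 4.1 gives $N^*(D_n)=O_P(\sigma(D_n))$, which is $o_P(\sigma(m))$ uniformly in $m\ge\log n$. ∎

#### 4.1.3 Proof of Lemma 4.3

*Proof of (4.6).* The sequences $\nabla a^m$ and $\nabla\tilde a^m$ have zero sum. So (4.1) gives
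$$(a^m*\epsilon)_i(\tilde a^m*\epsilon)_i=-\frac12\sum_{j,l}\nabla a^m_j\,\nabla\tilde a^m_l\,(S_{i-j}-S_{i-l})^2.$$
The $\phi$-weighted average over $i$ of the last square is $\Gamma_n^\phi(|j-l|)+o(1)\Gamma_n(|j-l|)$, by uniform continuity of $\phi$. Now apply (4.5) and the definition of shape.

*Proof of (4.7).* Let $d_k=w^m_{k+1}-2w^m_k+w^m_{k-1}$. Then $w^m_j=\sum_{k\ge1}d_k(k-|j|)_+$. Moreover, $(k-|i-j|)_+$ is the number of blocks $\{l+1,\dots,l+k\}$ that contain both $i$ and $j$. Hence, by (4.3),
$$\langle\epsilon,w^m*\epsilon\rangle_u=\sum_kd_k\,\frac1n\sum_l(S_{l+k}-S_l)\sum_{i=l+1}^{l+k}u_i\epsilon_i=\sum_kd_k\big(\Gamma_n^u(k)+O(k/n)N^*(k)^2\big).$$
The $d_k$ are $O(m^{-3})$ and vanish for $k>m+1$. They equal $m^{-3}(K''(k/m)+o(1))$ for $k\le m-1$. So (4.5) gives (4.7).

*Proof of (4.8).* Let $\phi\ne0$ be a weight with support in $I$. Convolution with $w^{m_n}$ is a contraction, and $u$ is bounded below near the support of $\phi$. Hence
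$$\|w^{m_n}*w^m*\epsilon\|_\phi\le C\|w^m*\epsilon\|_u.$$
The filter $a=w^{m_n}*w^m-w^{m_n}$ satisfies $\|\nabla a\|_1\le m\|\nabla^2w^{m_n}\|_1\le C\delta_n/m_n$. By (4.1), $\|a*\epsilon\|_\phi^2=o_P(v(m_n))$ uniformly in $m\le\delta_nm_n$. It remains to apply (4.6) to $\|w^{m_n}*\epsilon\|_\phi^2$.

*Proof of (4.9).* Write $m=m_n$, and let $g_m$ be the covariance function of $w^m*\epsilon$. By (4.1) and (V), boundedly in $t$,
$$\frac{g_m(\lfloor mt\rfloor)}{v(m)}\longrightarrow g(t)=-\frac12\iint|t+y-z|^{2H}K'(y)K'(z)\,dy\,dz.$$
Since $\int K'=0$, we have $g(t)=O(|t|^{2H-2})$ at infinity. Split $\{1,\dots,n\}$ into blocks of length at most $L=\lceil Dm\rceil$, with at most $2n/L$ blocks. On a block, $\sum_if_{n,i}(w^m*\epsilon)_i$ has variance at most $\sum_{|j|\le L}|g_m(j)|\sum_if_{n,i}^2$. The Cauchy–Schwarz inequality over blocks gives
$$\mathbb E\langle w^m*\epsilon,f_n\rangle^2\le\frac2L\sum_{|j|\le L}|g_m(j)|\,\|f_n\|^2=v(m)\|f_n\|^2\Big(\frac2D\int_{-D}^D|g|+o(1)\Big).$$
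Let $D\to\infty$. ∎

#### 4.1.4 Proof of Lemma 4.4

*Proof of (4.10).* Finite $\gamma$-variation gives $\sum_i|r_{i-j}-r_i|^\gamma\le C|j|$, which implies the upper bound. It also implies that $r$ is bounded and Riemann integrable. Choose $\phi\in C_c^\infty(I)$ with $\int r\phi''\ne0$. Then
$$\langle\beta_m,\phi\rangle=\langle r,w^m*\phi-\phi\rangle=\frac{h^2}2\Big(\sum_jw^m_j(j/m)^2\Big)\langle r,\phi''\rangle+O(h^3).$$
Since $|\langle\beta_m,\phi\rangle|\le Cb(m)^{1/2}$, the lower bound follows.

*Proof of (4.11).* Assume $\|a\|_1\le1$. Put $\Delta f=f-w^m*f$ and $a^\circ_j=ja_j/m$. The weights $w^m_j$ are nonnegative, and at least $c/m$ for $|j|\le cm$. Hence the Fourier symbol of $\Delta$ is at least $c\min(1,m^2\lambda^2)$ on $[-\pi,\pi]$, for $m\ge m_0$. The symbols of $a$ and $a^\circ$ are bounded by $C\min(1,m^2\lambda^2)$ and $C\min(1,m|\lambda|)$. So, for finitely supported $f$,
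$$\|a*f\|\le C\|\Delta f\|,\qquad\|a^\circ*f\|^2\le C\langle f,\Delta f\rangle.\tag{4.12}$$

We now move the weight through the filter. For $|j|\le2m$, we have $p_{i-j}^2-p_i^2=-2p_{i-j}\,p'(x_i)j/n+O(h^2)$. Therefore
$$\|a*(p^2r)-p^2(a*r)\|\le Ch\|a^\circ*(pr)\|+Ch^2.$$
Symmetrization in $i$ and $j$ gives the standard IMS localization identity
$$\langle pr,\Delta(pr)\rangle=\langle r,p^2\Delta r\rangle+\frac1{2n}\sum_{i,j}w^m_{i-j}(p_i-p_j)^2r_ir_j.$$
Its right side is at most $C(b(m)^{1/2}+h^2)$, because $\|p^2\Delta r\|^2=b(m)$. By (4.12) and the bound $h^2\le Cb(m)^{1/2}$,
$$\|a*(p^2r)-p^2(a*r)\|\le Cb(m)^{1/2}.\tag{4.13}$$
Applied to the filter of $\Delta/2$, this gives $\|\Delta(p^2r)\|\le Cb(m)^{1/2}$. For general $a$, (4.12) then bounds $\|a*(p^2r)\|$, and (4.13) gives (4.11). ∎

### 4.2 Proof of Theorem 3.1

Let $\mathcal M_n=[\log n,n/\log n]$ and $R(m)=b(m)+Bv(m)$. Let $m_*$ be the least integer $m\ge m_0$ such that $b(m)\ge v(m)$, and put $v_*=v(m_*)$. By (4.10), $n^\delta\le m_*\le n^{1-\delta}$ for some $\delta>0$. By Lemma 4.4 and minimality, $b(m_*)\le Cb(m_*-1)\le Cv_*$. Using Lemma 4.4 again, and (3.1), we obtain
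$$\begin{aligned}&b(m)\le Cv_*,\quad v(m)\ge c(m_*/m)^{\alpha/2}v_*&&\text{if }1\le m\le m_*,\\&b(m)\ge cv_*,\quad v(m)\le C(m_*/m)^{\alpha/2}v_*&&\text{if }m_*\le m\le n/\log n.\end{aligned}\tag{4.14}$$
In particular $R(m)\ge cv_*$. For fixed $D>1$, let $\mathcal W_D=[m_*/D,Dm_*]$. Stochastic orders below are uniform over $\mathcal M_n$, unless a smaller range is stated.

#### 4.2.1 Step 1: approximation of the average squared error

For $m,m'\in\mathcal M_n$ with $1/2\le m'/m\le2$, put $X(m,m')=\langle w^m*\epsilon,\beta_{m'}\rangle_u$. We claim that
$$X(m,m')=O_P\big(\sqrt{v(m)b(m)}\big),\qquad\sup_{m,m'\in\mathcal W_D}|X(m,m')|=o_P(v_*).\tag{4.15}$$
The first bound follows from (4.6) and the Cauchy–Schwarz inequality. The second holds at fixed values of $m/m_*$ and $m'/m_*$, by (4.9). On $\mathcal W_D$, (4.6) and (4.11) show that $\|\dot w^m*\epsilon\|_u$ and $\|\dot w^m*r\|_u$ are $O_P(v_*^{1/2})$. So $X/v_*$ is Lipschitz in $(\log m,\log m')$ with constant $O_P(1)$, and the convergence is uniform.

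Outside $\mathcal W_D$, (4.14) gives $\sqrt{v(m)b(m)}\le CD^{-\alpha/4}R(m)$. Letting $n\to\infty$ and then $D\to\infty$, we find $X(m,m)=o_P(R(m))$. With (4.6), this gives
$$T_n(h)=b(m)+\|w^m*\epsilon\|_u^2+2X(m,m)=R(m)(1+o_P(1)).\tag{4.16}$$

#### 4.2.2 Step 2: the linear term

We prove that
$$\langle\epsilon,\beta_m-\beta_{m_*}\rangle_u=o_P(R(m)).\tag{4.17}$$
First let $1/2\le m'/m\le2$. Convolutions commute, so $\beta_m-\beta_{m'}=w^{m'}*\beta_m-w^m*\beta_{m'}$. Hence
$$\langle\epsilon,\beta_m-\beta_{m'}\rangle_u=\langle w^{m'}*(u\epsilon),\beta_m\rangle-\langle w^m*(u\epsilon),\beta_{m'}\rangle.$$
At the point $i$, the difference $w^m*(u\epsilon)-u(w^m*\epsilon)$ is obtained by applying the filter $j\mapsto w^m_j(u_{i-j}-u_i)$ to $\epsilon$. Since $|u'|\le Cp^2$, the increments of this filter are at most $Chm^{-2}(p_i^2+h^2)$. The difference vanishes outside some $J$, and by (4.1) it is bounded by
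$$Ch(p_i^2+h^2)\zeta_i,\qquad\zeta_i=m^{-2}\sum_{|j|\le m+1}|S_{i-j}-S_i|.$$
Here $\|\zeta\|_J=O_P(v(m)^{1/2})$. As $\beta_{m'}$ is bounded and $h^2\le Cb(m)^{1/2}$, the inner product of the difference with $\beta_{m'}$ is $O_P(h\sqrt{v(m)b(m)})$. The same holds with $m$ and $m'$ exchanged. Thus
$$\langle\epsilon,\beta_m-\beta_{m'}\rangle_u=X(m',m)-X(m,m')+O_P\big(h\sqrt{v(m)b(m)}\big).\tag{4.18}$$

Now join $m_*$ to an arbitrary $m\in\mathcal M_n$ by successive doublings or halvings, the last step being possibly shorter. Sum (4.18) along this chain. By (4.15), the steps inside $\mathcal W_D$ contribute $o_P(v_*)$. If $m>Dm_*$, the other steps form a geometric series bounded by $O_P(1)D^{-\alpha/4}\sqrt{v_*b(m)}$. If $m<m_*/D$, their sum is bounded by $O_P(1)\sqrt{v_*v(m)}$. By (4.14), both bounds are at most $O_P(1)D^{-\alpha/4}R(m)$, where the factor $O_P(1)$ does not depend on $D$. This proves (4.17).

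#### 4.2.3 Step 3: the penalty

Let $\bar B=Q_H(\bar K,\bar K)\int u$. By (4.6) and (4.11),
$$E_n(h)^{1/2}=(\bar Bv(m))^{1/2}(1+o_P(1))+O(b(m)^{1/2}).\tag{4.19}$$
At $m=\log n$ and $m=\rho\log n$, the last term is negligible, because $b(m)\le Cv_*$ is polynomially small. By the first part of (U), $v(\rho m)/v(m)\sim\rho^{-\alpha}$ uniformly in $m\ge\log n$. Hence
$$\hat\theta=\rho^{-\alpha}(1+o_P(1)),\qquad\hat H=H+o_P(1).$$
For $m\ge\rho\log n$, apply (4.19) at $h/\rho$ and use $b(m/\rho)\le Cb(m)$. This gives
$$\big(\hat\theta E_n(h/\rho)\big)^{1/2}=(\bar Bv(m))^{1/2}(1+o_P(1))+O_P\big(\rho^{-\alpha/2}b(m)^{1/2}\big).$$
Since $\rho\to\infty$ and $\kappa$ is continuous,
$$\kappa(\hat H)\,\hat\theta\,E_n(h/\rho)=v(m)\,\Pi_H\int u+o_P(R(m)).\tag{4.20}$$

#### 4.2.4 End of the proof of Theorem 3.1

We have
$$\|Y-\hat r_h\|_u^2=T_n(h)+\|\epsilon\|_u^2-2\langle\epsilon,w^m*\epsilon\rangle_u-2\langle\epsilon,\beta_m\rangle_u.$$
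By (4.7), (4.16), (4.17) and (4.20), uniformly in $h\in[\rho h_0,1/\log n]$,
$$\mathrm{CS}(h)-\|\epsilon\|_u^2+2\langle\epsilon,\beta_{m_*}\rangle_u=T_n(h)(1+o_P(1)).$$
The two terms added to $\mathrm{CS}(h)$ do not depend on $h$. So $\hat h_S$ is asymptotically optimal on this interval.

For $h\le\rho h_0$, use (4.8) with $m_n=\log^2n$, together with $b(m)\le Cv_*$. With probability tending to one, $T_n(h)\ge c\,v(\log^2n)$ for all such $h$. This is of larger order than $T_n(m_*/n)=O_P(v_*)$. Hence $\hat h_n>\rho h_0$ with probability tending to one, which completes the proof. ∎

### 4.3 Proof of Theorem 3.2

We write $r$ for $r_n$ until the last step. All bounds are uniform along the sequence, since it converges in $C^3$. Put $m_n=nh_n$ and $\mathcal T(s)=T_n(h_ne^s)$. For even filters $a^m$ of shape $\psi$, Taylor's formula gives, uniformly on $J$,
$$a^m*r-\Big(\sum_ja^m_j\Big)r=\frac{h^2}2\Big(\int t^2\psi+o(1)\Big)r''+O(h^3).\tag{4.21}$$
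The term $o(1)$ depends only on $m$ and vanishes as $m\to\infty$. The second moments of $K,K_1,K_2,\bar K$ are $\mu,2\mu,4\mu,-3\mu$.

#### 4.3.1 Step 1: behavior near $h_n$

We have
$$\mathcal T'=2\langle\dot w^m*Y,\hat r_h-r\rangle_u,\qquad\mathcal T''=2\|\dot w^m*Y\|_u^2+2\langle\ddot w^m*Y,\hat r_h-r\rangle_u.$$
Let $s$ range over a compact set. The terms involving only $r$ are given by (4.21), and those involving only $\epsilon$ by (4.6). By (4.2),
$$\langle a^m*\epsilon,ur''\rangle=\langle\epsilon,a^m*(ur'')\rangle=O_P(s_n)$$
uniformly. So the cross terms are $O_P(h_n^2s_n+h_n^5)=o_P(h_n^4)$.

Thus $\mathcal T/h_n^4$, $\mathcal T'/h_n^4$ and $\mathcal T''/h_n^4$ converge in probability, uniformly on compact sets, to continuous deterministic functions. The first limit is
$$\frac A4e^{4s}+\frac A\alpha e^{-\alpha s},$$
whose unique minimum is at $s=0$. By integration, the other two limits are its derivatives. In particular, uniformly on any shrinking neighborhood of $0$,
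$$\mathcal T''(s)=(4+\alpha)Ah_n^4(1+o_P(1)).\tag{4.22}$$
In the same way, for a constant $c'>0$, uniformly on compact sets,
$$E_n(h_ne^s)/h_n^4\longrightarrow\tfrac94Ae^{4s}+c'e^{-\alpha s}.\tag{4.23}$$

#### 4.3.2 Step 2: localization of $\hat h_n$ and $\bar h$

Let $D_n\to\infty$ arbitrarily slowly. By (4.1) and Lemma 4.1 with $\eta<1-H$, we have $\|w^m*\epsilon\|_u=O_P(h_n^2)$ uniformly in $m_n\le m\le2n/\log n$. By (4.21), uniformly in $D_nh_n\le h\le1/\log n$,
$$T_n(h)=\tfrac14Ah^4(1+o_P(1)),\qquad E_n(h/2)/E_n(h)=\tfrac1{16}+o_P(1).$$
For $h\le h_n/D_n$, the bias is $O(h_n^2)$. Applying (4.8) at the scale $m_n/\sqrt{D_n}$ shows that $T_n(h)/h_n^4\to\infty$ uniformly over these $h$. Together with Step 1, this proves that, for any random $h\in\mathcal H_n$,
$$T_n(h)\le T_n(\hat h_n)+o_P(h_n^4)\quad\text{implies}\quad h/h_n\to1\text{ in probability}.\tag{4.24}$$

The estimate of $E_n(h/2)/E_n(h)$ gives $\bar h=O_P(h_n)$. The limit in (4.23) is strictly decreasing on some half-line $(-\infty,s_0]$. So, with probability tending to one, $E_n(h/2)>E_n(h)$ at a grid point in $[h_ne^{s_0}/2,h_ne^{s_0}]$. Hence also $h_n=O_P(\bar h)$.

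#### 4.3.3 Step 3: the pilot estimator

We use the following fact, obtained by taking partial sums $k$ times. If a filter $a$ is supported in $[-L,L]$, $L\ge1$, and $\sum_jj^la_j=0$ for $0\le l<k$, then
$$a=\nabla^ka',\quad\text{with $a'$ supported in }[-L,L]\text{ and }\|a'\|_1\le(3L)^k\|a\|_1.\tag{4.25}$$

Let $e=\tilde r-r$ and $t_n=v(nh_n^{3/4})^{1/2}$. By (3.2), $t_n=h_n^{2+\alpha/8+o(1)}$. By Step 2, $M$ has exact order $nh_n^{3/4}$ in probability. We claim that
$$\|\nabla^ke\|_J=O_P(t_nM^{-k}),\qquad k=0,1,2,3.\tag{4.26}$$
For the part $\pi*\epsilon$, use (4.1), the bound $\|\nabla^{k+1}\pi\|_1\le CM^{-k-1}$, and the bound $N^*(2M)=O_P(Mt_n)$ from Lemma 4.1. For the part $\pi*r-r$, note that the moments of $\pi-\delta_0$ of orders $0$ to $3$ vanish. So (4.25), with $3-k$ in place of $k$, bounds $\nabla^k(\pi*r-r)$ on $J$ by $CM^{3-k}n^{-3}=O_P(h_n^{9/4}M^{-k})$. Since $\alpha<2$, we have $h_n^{9/4}=o(t_n)$. This proves (4.26).

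In particular $\|e\|_u=o_P(h_n^2)$. The triangle inequality gives $T_n(\hat h_P)^{1/2}\le T_n(\hat h_n)^{1/2}+2\|e\|_u$. With (4.24) and Step 1, this proves that the three ratios in the theorem tend to one.

#### 4.3.4 Step 4: the derivative of the error at $\hat h_P$

Let $h=\hat h_P$, $m=nh$ and $s_P=\log(\hat h_P/h_n)$. With probability tending to one, $\hat h_P$ is interior to $\mathcal H_n$, so that $\langle\dot w^m*Y,\hat r_h-\tilde r\rangle_u=0$. Therefore
$$\mathcal T'(s_P)=2\langle\dot w^m*\epsilon,e\rangle_u+2\langle\dot w^m*r,e\rangle_u.\tag{4.27}$$

The first inner product equals $\langle\epsilon,F\rangle$, where $F=\dot w^m*(ue)$. The filter $\dot w^m$ is even with zero sum. By (4.25), (4.26) and the product rule, for $k=0,1$,
$$\|\nabla^kF\|\le Cm^2\|\nabla^{k+2}(ue)\|=O_P(m^2t_nM^{-k-2}).$$
Now (4.4), with blocks of length $\lfloor M\rfloor$, gives
$$\langle\epsilon,F\rangle=O_P\big((m/M)^2t_n^2\big)=O_P\big(h_n^{9/2+\alpha/4+o(1)}\big)=o_P(h_n^2s_n).$$
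The last equality holds because $9/2+\alpha/4>4+\alpha/2$.

Put $\phi=ur''$. By (4.21), the second inner product in (4.27) is
$$h_n^2(\mu+o_P(1))\langle\phi,e\rangle+O_P(h_n^3t_n).$$
The remainder is $o_P(h_n^2s_n)$, because $5+\alpha/8>4+\alpha/2$. Moreover,
$$\langle\phi,e\rangle=\langle\phi,\epsilon\rangle+\langle\pi*\phi-\phi,\epsilon\rangle+\langle\phi,\pi*r-r\rangle.$$
The middle term is $o_P(s_n)$, by (4.2) and the uniform continuity of $\phi'$. For the last term, write $\pi-\delta_0=\nabla^4a'$ as in (4.25), and move one difference onto $\phi$. This bounds the term by $CM^4n^{-4}=O_P(h_n^3)$, which is $o_P(s_n)$ since $\alpha<2$. We have proved that
$$\mathcal T'(s_P)=2\mu h_n^2\big(\langle\phi,\epsilon\rangle+o_P(s_n)\big).\tag{4.28}$$

#### 4.3.5 End of the proof of Theorem 3.2

Let $\hat s=\log(\hat h_n/h_n)$. Then $\mathcal T'(\hat s)=0$ with probability tending to one. Since $4+\alpha=2(3-H)$, (4.22) and (4.28) give
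$$s_P-\hat s=\frac{\mu\big(\langle\phi,\epsilon\rangle+o_P(s_n)\big)}{(3-H)Ah_n^2},\qquad\mathcal T(s_P)-\mathcal T(\hat s)=\frac{\langle\phi,\epsilon\rangle^2+o_P(s_n^2)}{(3-H)\int u\,r''^2}.$$
Also $\hat h_P-\hat h_n=h_n(s_P-\hat s)(1+o_P(1))$. By (4.2), we may replace $r_n$ by its limit $r$ in $\phi$.

It remains to identify the limit of
$$\frac{\langle\phi,\epsilon\rangle}{s_n}=-\int_0^1\phi'(t)\frac{S_{\lfloor nt\rfloor}}{\sigma(n)}\,dt.$$
By (3.1), $\mathbb E(S_{\lfloor nt\rfloor}-S_{\lfloor nt'\rfloor})^2\le C\sigma^2(n)(|t-t'|+1/n)^H$. So this integral is approximated in $L^2$ by its Riemann sums, uniformly for large $n$. By Fatou's lemma, $Z$ is continuous in $L^2$, and $W$ is the $L^2$ limit of the corresponding sums. Condition (I) now gives (3.3) and (3.4). ∎

### 4.4 Proof of Theorem 3.3

Theorem 3.2 applies with $Z$ a fractional Brownian motion. It holds along every sequence $r_n\to r$ in $C^3$, so it gives equality for $\hat h_P$. For the lower bound, we show that the leading term of (3.3) cannot be distinguished from a small smooth change of the trend.

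Let $\phi=ur''$, and let $\chi\in C_c^\infty(0,1)$ be nonzero. Put $X=\langle\phi,\epsilon\rangle/s_n$ and $X_0=\langle\chi,\epsilon\rangle/s_n$. By (4.2), $\mathbb E|X-X_0|\le C\|\phi'-\chi'\|_\infty$. Also $\tau_n^2:=\operatorname{Var}X_0\to Q_H(\chi,\chi)>0$. Define
$$f_n(y)=\frac1{n\,s_n^2\tau_n^2}\sum_{j\in\mathbb Z}\operatorname{Cov}(\epsilon_0,\epsilon_j)\,\chi(y-j/n),\qquad y\in[0,1].$$
We have $2\operatorname{Cov}(\epsilon_0,\epsilon_j)=\sigma^2(|j+1|)-2\sigma^2(|j|)+\sigma^2(|j-1|)$. Two summations by parts therefore give $\|f_n\|_{C^3}\le C_\chi$. By construction, $\operatorname{Cov}(\epsilon_i,X_0)=\tau_n^2s_nf_n(x_i)$. So the Gaussian vector $\epsilon^\perp=\epsilon-X_0s_nf_n$ is independent of $X_0$.

Let $\xi$ be $\mathcal N(0,\lambda^2)$ and independent of the errors, and take the trend $r+\xi s_nf_n$. Then
$$Y=r+(\xi+X_0)s_nf_n+\epsilon^\perp.$$
Given $(\xi+X_0,\epsilon^\perp)$, the data are fixed, and $X_0$ is Gaussian with variance $\varsigma_n^2=\tau_n^2\lambda^2/(\tau_n^2+\lambda^2)$. Among intervals of a given length, the one centered at the mean has the largest Gaussian probability. Hence, for every measurable function $G$ and every $y>0$,
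$$\mathbb P(|G(Y)+X_0|>y)\ge\mathbb P(|\mathcal N(0,\varsigma_n^2)|>y).$$

Take $G(Y)=(\check h-\hat h_P)/c_n$. For each fixed value of $\xi$, (3.3) gives
$$(\check h-\hat h_n)/c_n=G(Y)+X+o_P(1).$$
By dominated convergence, the same holds when $\xi$ is random. Therefore, for every $\eta>0$,
$$\begin{aligned}\sup_{\|f-r\|_{C^3}\le Ds_n}\mathbb P_f(|\check h-\hat h_n|>xc_n)\ \ge\ &\mathbb P(|\mathcal N(0,\varsigma_n^2)|>x+2\eta)\\&-\frac C\eta\|\phi'-\chi'\|_\infty-\mathbb P(C_\chi|\xi|>D)-o(1).\end{aligned}$$
Let successively $n\to\infty$, $D\to\infty$, $\lambda\to\infty$, $\chi\to\phi$ in $C^1$, and $\eta\to0$. Since $W$ is centered Gaussian with variance $Q_H(\phi,\phi)$, the theorem follows. ∎
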